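\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\overset{\mathrm{w}}{\otimes}}
\DeclareMathOperator{\dv}{div}

\title{Powers of volume forms with isolated singularities: smooth versal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} A form of degree $\alpha$ on $\R^{n}$ is an expression $f(x)(dx)^{\alpha}$, where $dx$ is the standard volume form. For $n=2$ and $\alpha=-1$ it is a Poisson structure. Kostov proved that on the real line such forms have $C^{\infty}$ versal deformations at zeros of finite multiplicity. We solve the $C^{\infty}$ versality problem for every $n$ and every real $\alpha\neq 0$, with no restriction on resonances. A germ which vanishes at the origin has a smooth versal deformation if and only if $f$ has finite Milnor number. A deformation is versal if and only if it is infinitesimally versal over formal power series. We also prove a versality theorem on closed manifolds. In particular, a Poisson structure on a closed oriented surface, all of whose zeros have finite Milnor number, has a smooth versal deformation parameterized by its second Poisson cohomology.

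\section{Introduction}

Several familiar objects are powers $f(x)(dx)^{\alpha}$ of a volume form. On the line, the degrees $\alpha=-1$ and $\alpha=2$ give vector fields and quadratic differentials. The degree $-1$ gives Poisson structures on the plane, and Nambu structures of top degree in higher dimension. The study of the singularities of such forms goes back to Arnold, who classified the simple singularities of planar Poisson structures \cite{Ar}. Normal forms for a single germ in several variables were obtained by Lando \cite{La85} and Varchenko \cite{Va}; see also \cite{Kou, Mo}.

In bifurcation theory one needs normal forms for families, and hence versal deformations. On the line, Kostov constructed them first in the analytic category \cite{Ko84} and then in the smooth category, for every real degree $\alpha\neq 0$ \cite{Ko91}. For vector fields his theorem is a standard tool in the study of parabolic points and saddle-nodes, and a new proof was given by Klime\v{s} and Rousseau \cite{KR}. In several variables, holomorphic versal deformations were studied by Kostov and Lando \cite{KL, La95}. On closed manifolds, Radko \cite{Ra} (for surfaces) and Mart\'{\i}nez Torres \cite{MT} classified the smooth forms of degree $-1$ which vanish transversally. To our knowledge, smooth versality for general isolated singularities has remained open in every dimension $n\geq 2$, even for planar Poisson structures.

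The difficulty lies in the homological equation
\begin{equation}\label{hom}
g=v(F)+\alpha F\dv v+\sum_{i}c_{i}(u)e_{i}.
\end{equation}
Here $F(x,u)$ is a family of functions, $g$ and the $e_{i}$ are given, and the vector field $v$ and the coefficients $c_{i}$ must depend smoothly on the parameter $u$. The functions $v(F)+\alpha F\dv v$ do not in general form an ideal, so the Malgrange preparation theorem does not apply to the quotient. In holomorphic problems of this kind one can use coherence theorems for relative cohomology instead, as in \cite{Br, Ga}. These theorems rest on Montel's theorem, and the argument does not carry over to smooth functions.

In this paper we prove smooth versality for all $n\geq 1$, all real $\alpha\neq 0$ and all germs of finite Milnor number. The last condition is also necessary. The main point is that the operator $v\mapsto v(F)+\alpha F\dv v$, for a suitable polynomial family $F$, is surjective on the quotient of the smooth functions by those which are holomorphic in $x$. Along the complex hypersurface $F=0$ we solve the equation order by order in $F$. The flat remainder is handled by the Whitney functor of Kashiwara and Schapira \cite{KS96}. This reduces the problem to the vanishing of certain cohomology groups of a complex ball relative to its real part.\\

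{\bf Structure of the paper.} Section \ref{prelim} contains the definitions, the results on Whitney functions which we quote, and a vanishing lemma. In Section \ref{equation} we solve (\ref{hom}) for a polynomial family from which every other family can be induced (Theorem \ref{model}). In Section \ref{germs} we deduce a preparation theorem for (\ref{hom}) (Theorem \ref{prep}) and the versality theorem for germs (Theorem \ref{local}), and we write down the normal forms in the quasi-homogeneous case. Closed manifolds are treated in Section \ref{closed} (Theorem \ref{global}).

\section{Preliminary material}\label{prelim}

\begin{notation}{\rm Throughout, $\alpha$ is a non-zero real number and $\beta:=1/\alpha$. Smooth means $C^{\infty}$. A function is flat on a set if all its derivatives, including the one of order zero, vanish there. A smooth function on a product of closed balls is the restriction of a smooth function on the ambient space. We write $\mathcal E_{n}$ for the ring of real smooth germs at $0\in\R^{n}$ and $\mathfrak m_{n}$ for its maximal ideal. The Milnor number of $f\in\mathcal E_{n}$ is
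$$\mu(f):=\dim\R[[x]]/(\partial_{1}f,\dots,\partial_{n}f).$$
In the presence of parameters, $\partial_{i}$, $d$ and $\dv$ act only on $x=(x_{1},\dots,x_{n})$, and vector fields are combinations of the $\partial_{i}$ unless stated otherwise. For a sheaf $G$ and a locally closed set $Y$, we denote by $G_{Y}$ the restriction of $G$ to $Y$, extended by zero.}
\end{notation}

\subsection{Powers of volume forms}

An orientation preserving diffeomorphism $\phi$ acts on forms of degree $\alpha$ by
$$\phi^{*}\bigl(f(dx)^{\alpha}\bigr)=(f\circ\phi)(\det\partial_{x}\phi)^{\alpha}(dx)^{\alpha}.$$
The Lie derivative of $f(dx)^{\alpha}$ along a vector field $v$ therefore has the coefficient
$$L_{f}v:=v(f)+\alpha f\dv v.$$

\begin{defn}\label{def-versal} A deformation of the germ $f(dx)^{\alpha}$ is a family $F(x,\lambda)(dx)^{\alpha}$ with $F\in\mathcal E_{n+k}$ and $F(x,0)=f(x)$. It is versal if for every deformation $G(x,u)(dx)^{\alpha}$ of the same germ there are smooth germs $\phi(x,u)$ and $\psi(u)$, with $\phi(x,0)=x$ and $\psi(0)=0$, such that
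\begin{equation}\label{induced}
G(x,u)=F(\phi(x,u),\psi(u))\,(\det\partial_{x}\phi(x,u))^{\alpha}.
\end{equation}
When (\ref{induced}) holds we say that $G$ is induced from $F$.
\end{defn}

For $F\in\mathcal E_{n+l}$ and $f\in\mathcal E_{n}$ we put
$$T(F):=\mathcal E_{n+l}/L_{F}(\mathcal E_{n+l}^{n}),\qquad \hat{T}(f):=\R[[x]]/L_{f}(\R[[x]]^{n}).$$
The first quotient is a module over the ring $\mathcal E_{l}$ of functions of the parameters. The second is a real vector space which depends only on the Taylor series of $f$.

\begin{lem}\label{change} Let $\phi(x,u)$ be a family of local diffeomorphisms, $J:=|\det\partial_{x}\phi|$, and let $e(x,u)$ be a positive function. Then
\begin{equation}\label{piola}
L_{e\cdot(F\circ\phi)}\bigl(e^{-\beta}J\,\phi^{*}v\bigr)=e^{1-\beta}J\cdot(L_{F}v)\circ\phi .
\end{equation}
\end{lem}

\begin{proof} For $e=1$ this follows from $\dv(J\phi^{*}v)=J\cdot(\dv v)\circ\phi$. The general case then follows from $L_{eF}(e^{-\beta}v)=e^{1-\beta}L_{F}v$, in which the terms containing $v(e)$ cancel because $\alpha\beta=1$.
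\end{proof}

\subsection{Whitney functions}\label{whitney}

Let $\Lambda:=\C^{m}$ and $X:=\C^{n}\times\Lambda$, with coordinates $(x,\lambda)$ and projection $p:X\rightarrow\Lambda$. Let $\mathcal D$ be the ring of operators generated by $\C[x,\lambda]$ and $\partial_{1},\dots,\partial_{n}$. For a $\mathcal D$-module $\mathcal M$, we denote by $\Omega^{j}(\mathcal M)$ the space of $j$-forms in $dx_{1},\dots,dx_{n}$ with coefficients in $\mathcal M$, and by $\Omega(\mathcal M)$ the de Rham complex. When $\mathcal M$ is a bounded complex of modules, $\Omega(\mathcal M)$ means the total complex. The same convention applies to the similar constructions in Section \ref{equation}. All of them preserve short exact sequences and quasi-isomorphisms.

On any real analytic manifold, Kashiwara and Schapira construct an exact functor $G\mapsto G\wt C^{\infty}$ from $\R$-constructible sheaves of complex vector spaces to sheaves of modules over differential operators. Its values are soft. For a subanalytic open set $U$, the sheaf $\C_{U}\wt C^{\infty}$ consists of the smooth functions which are flat outside $U$ (see \cite[Section 2]{KS96}). On $X$, the Dolbeault complex of $G\wt C^{\infty}$ is denoted by $G\wt\mathcal O_{X}$. We write $W(G)$ for its complex of global sections. Thus $W$ is an exact functor with values in bounded complexes of $\mathcal D$-modules.

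We abbreviate $W(\C_{Y})$ to $W(Y)$. If $Y_{2}\subset Y_{1}$ are closed subanalytic sets, then $W(Y_{1}\setminus Y_{2})$ is the $\bar{\partial}$-complex of the $(0,q)$-forms on $X$ which are flat on $Y_{2}$, modulo those which are flat on $Y_{1}$. We use the following three results.

\begin{thm}\label{quoted} i) \cite{Du} If $Y\subset X$ is compact and convex, then the $\bar\partial$-complex of Whitney forms on $Y$ is exact in positive degrees.

ii) \cite[Theorem 5.7]{KS96} If $G$ is an $\R$-constructible sheaf on $X$ with compact support, then $\Omega(W(G))\simeq R\Gamma(\Lambda,Rp_{*}G\wt\mathcal O_{\Lambda})$.

iii) \cite[Theorem 5.10]{KS96} Let $i:\R^{m}\rightarrow\Lambda$ be the inclusion. If $H$ is a bounded $\R$-constructible complex on $\R^{m}$, then $i_{*}H\wt\mathcal O_{\Lambda}\simeq i_{*}(H\wt C^{\infty}_{\R^{m}})$.
\end{thm}

Let $B\subset\C^{n}$ be a closed ball centred at $0$, let $B_{\R}:=B\cap\R^{n}$, and let $S\subset\R^{m}$ be a closed ball. We denote by $\mathcal C$ the space of complex smooth functions on $B_{\R}\times S$. We denote by $\mathcal A$ the space of smooth functions on $B\times S$ which are holomorphic in $x$ in the interior of $B$. Restriction embeds $\mathcal A$ in $\mathcal C$. We put
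\begin{equation}\label{def-Q}
Q:=\mathcal C/\mathcal A,\qquad Y:=(B\setminus B_{\R})\times S.
\end{equation}

\begin{lem}\label{quotient} We have $H^{1}(W(Y))\cong Q$ as $\mathcal D$-modules, and $H^{q}(W(Y))=0$ for $q\neq 1$.
\end{lem}

\begin{proof} A Whitney jet on $B\times S$ or on $B_{\R}\times S$ which is annihilated by $\bar{\partial}$ is determined by its values. Conversely, an element of $\mathcal A$ or $\mathcal C$ gives such a jet, by almost analytic extension in its real variables. Hence $H^{0}(W(B\times S))=\mathcal A$ and $H^{0}(W(B_{\R}\times S))=\mathcal C$. By Theorem \ref{quoted} i) these two complexes have no other cohomology. The claim follows from the exact sequence
$$0\rightarrow W(Y)\rightarrow W(B\times S)\rightarrow W(B_{\R}\times S)\rightarrow 0.\qedhere$$
\end{proof}

\subsection{A vanishing lemma}

Part i) below is a version, for constructible sheaves, of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}. It is proved by the usual Morse theory argument (compare \cite[Section 10.3]{KS90}).

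\begin{lem}\label{runge} i) Let $\mathcal F$ be an algebraically constructible sheaf on $\C^{n}$ whose support has dimension at most $r$. Then $H^{k}(B,B_{\R};\mathcal F)=0$ for $k>r$.

ii) Let $G$ be an algebraically constructible sheaf on $X$ whose restriction to each fibre of $p$ has support of dimension at most $r$. Then $H^{k}(\Omega(W(G_{Y})))=0$ for $k>r$.
\end{lem}

\begin{proof} For claim i), choose an algebraic Whitney stratification adapted to $\mathcal F$ and consider
$$\varphi(x)=|\mathrm{Re}\,x|^{2}+t\,|\mathrm{Im}\,x|^{2}+\ell(x),$$
where $t\geq 1$ and $\ell$ is a generic real linear function. Then $\varphi$ is a proper stratified Morse function. It is bounded below and has finitely many critical points. Since it is strictly plurisubharmonic, its index $\tau$ at a critical point on a stratum of complex dimension $s$ is at most $s$. The Morse group of a perverse sheaf at this point is concentrated in degree $\tau-s\leq 0$ (see \cite[Part II, Chapter 6]{GM} and \cite[Section 10.3]{KS90}). The complex $\mathcal F[r]$ has perverse cohomology only in degrees $\leq 0$. So all Morse groups of $\mathcal F$ lie in degrees $\leq r$. It follows that
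\begin{equation}\label{morse}
H^{k}(\C^{n},K;\mathcal F)=0,\qquad k>r,
\end{equation}
for $K=\{\varphi\leq c\}$ and any regular value $c$.

Such sets $K$ form a fundamental system of neighbourhoods of $B$ (take $t=1$ and $\ell$ small) and of $B_{\R}$ (take $t$ large and $\ell$ small). Passing to the direct limit, we obtain (\ref{morse}) for $K=B$ and for $K=B_{\R}$. Claim i) now follows from the exact sequence
$$H^{k}(\C^{n},B_{\R};\mathcal F)\rightarrow H^{k}(B,B_{\R};\mathcal F)\rightarrow H^{k+1}(\C^{n},B;\mathcal F).$$

For claim ii), note that $Rp_{*}G_{Y}$ is supported on $S$. It is therefore of the form $i_{*}H$ with $H$ constructible on $\R^{m}$. By proper base change and claim i), $H$ has no cohomology above degree $r$. The functor $H\mapsto\Gamma(\R^{m},H\wt C^{\infty})$ is exact, so the claim follows from Theorem \ref{quoted} ii) and iii).
\end{proof}

\section{The homological equation}\label{equation}

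\begin{notation}{\rm In this section we fix an integer $a\geq 2$ and consider the polynomial
\begin{equation}\label{def-P}
P(x,\lambda):=x_{1}^{a}+\dots+x_{n}^{a}+\sum_{|\nu|<a}\lambda_{\nu}x^{\nu}.
\end{equation}
The coordinates of $\Lambda=\C^{m}$ are the $\lambda_{\nu}$, together with any number of further parameters on which $P$ does not depend. We put $Z:=\{P=0\}\subset X$. Replacing the constant term $\lambda_{0}$ by $P$ gives a global holomorphic coordinate system on $X$, in which $Z$ is a hyperplane.}
\end{notation}

We first treat right-hand sides which are holomorphic in $x$.

\begin{lem}\label{holo} There is an integer $N=N(n,a,\alpha)$ with the following property. Let $I\subset\R^{n}$ and $S\subset\R^{m}$ be closed balls. If $B$ is large enough, then every $g\in\mathcal A$ can be written on $I\times S$ as
\begin{equation}\label{solve}
g=L_{P}v+\sum_{|\nu|<N}c_{\nu}(\lambda)x^{\nu},
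\end{equation}
with $v$ and $c_{\nu}$ smooth.
\end{lem}

\begin{proof} Let $\theta:=\frac{1}{a}\sum_{i}x_{i}\partial_{i}$. The polynomials $P':=P-\sum_{i}x_{i}^{a}$ and $P'':=\theta(P)-P$ have degree less than $a$ in $x$. Put $\kappa_{k}:=(k-a+n)/a$, and choose $N>n(a-2)$ such that $\beta+\kappa_{k}\geq k/(2a)$ for all $k\geq N$.

Let $|\nu|=k\geq N$. We choose $i$ with $\nu_{i}\geq a-1$ and define
$$w:=\frac{1}{a}x^{\nu}x_{i}^{1-a}\partial_{i},\qquad h:=\dv w,\qquad v_{\nu}:=w-\frac{h}{\beta+\kappa_{k}}\,\theta .$$
Here $h$ is zero or a monomial of degree $k-a$ with coefficient between $0$ and $k/a$. We have $\dv(h\theta)=\kappa_{k}h$, and so
$$L_{P}w=x^{\nu}+w(P')+\alpha hP,\qquad L_{P}(h\theta)=\alpha(\beta+\kappa_{k})hP+hP''.$$
Therefore
\begin{equation}\label{lower}
L_{P}v_{\nu}=x^{\nu}+w(P')-\frac{h}{\beta+\kappa_{k}}P''.
\end{equation}

For $\rho\geq 1$, let $\mathcal B$ be the Banach algebra of power series with $\|\sum g_{\nu}x^{\nu}\|:=\sum|g_{\nu}|\rho^{|\nu|}<\infty$. The coefficient of $h/(\beta+\kappa_{k})$ is at most $2$. Hence $\|v_{\nu}\|\leq C\rho^{k}$, and (\ref{lower}) gives $\|L_{P}v_{\nu}-x^{\nu}\|\leq C\rho^{k-1}$. The constant $C$ is independent of $\nu$, of $\rho$ and of $\lambda\in S$.

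Define a bounded operator $V:\mathcal B\rightarrow\mathcal B^{n}$ by $Vx^{\nu}:=v_{\nu}$ for $|\nu|\geq N$ and $Vx^{\nu}:=0$ otherwise. Let $\Pi$ be the projection onto the terms of degree less than $N$. Then
$$L_{P}V+\Pi=\mathrm{Id}+R_{\lambda},\qquad \|R_{\lambda}\|\leq C/\rho,$$
where $R_{\lambda}$ is affine in $\lambda$. Fix $\rho>2C$ such that the open polydisc of radius $\rho$ contains $I$, and take $B$ containing the closed polydisc in its interior. By the Cauchy estimates, $g\in\mathcal A$ defines a smooth map $S\rightarrow\mathcal B$. So does $\tilde{g}:=(\mathrm{Id}+R_{\lambda})^{-1}g$, and $g=L_{P}(V\tilde{g})+\Pi\tilde{g}$.
\end{proof}

It remains to show that $L_{P}:Q^{n}\rightarrow Q$ is surjective, where $Q$ is defined by (\ref{def-Q}). The classical preparation theorem gives the corresponding statement without the divergence term.

\begin{lem}\label{malgrange} We have $\Omega^{n}(Q)=dP\wedge\Omega^{n-1}(Q)$.
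\end{lem}

\begin{proof} We must show that $\mathcal C=\mathcal A+\sum_{i}(\partial_{i}P)\,\mathcal C$. Let $g$ be smooth on $\R^{n}\times\R^{m}$, and fix $\lambda^{0}\in S$. The leading term of $\partial_{i}P$ is $ax_{i}^{a-1}$. So $P(\cdot,\lambda^{0})$ has finitely many critical points, each of finite multiplicity.

Consider the direct sum, over the real critical points $\xi$, of the rings of smooth germs at $(\xi,\lambda^{0})$ modulo $(\partial_{1}P,\dots,\partial_{n}P)$. By the Malgrange preparation theorem \cite{Ma}, it is a finitely generated module over the smooth germs at $\lambda^{0}$. Polynomials in $x$ realize arbitrary finite jets at the points $\xi$, so they generate this module by Nakayama's lemma. Hence there is a polynomial $h$ in $x$, with coefficients smooth in $\lambda$, such that $g-h$ lies in the ideal $(\partial_{1}P,\dots,\partial_{n}P)$ near each $(\xi,\lambda^{0})$. Near the other points of $B_{\R}\times\{\lambda^{0}\}$ this ideal contains $1$. We conclude by a partition of unity in $x$, followed by one in $\lambda$.
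\end{proof}

For $s\in\R$ and a $\mathcal D$-module $\mathcal M$, let $K_{s}(\mathcal M)$ be the complex with terms $\Omega^{j}(\mathcal M)$ and differential
$$\delta_{s}\eta:=P\,d\eta+(s+n-1-j)\,dP\wedge\eta,\qquad\eta\in\Omega^{j}(\mathcal M).$$
A direct computation gives $\delta_{s}^{2}=0$ and
\begin{equation}\label{shift}
\delta_{s}(P\eta)=P\,\delta_{s+1}\eta,\qquad \delta_{\beta}(i_{v}dx)=\beta\,(L_{P}v)\,dx.
\end{equation}
We split $W(Y)$ into the part which is flat on $Z$ and the part which is formal along $Z$:
\begin{equation}\label{split}
0\rightarrow W'\rightarrow W(Y)\rightarrow W''\rightarrow 0,
\end{equation}
where $W':=W(Y\setminus Z)$ and $W'':=W(Y\cap Z)$.

\begin{lem}\label{two-parts} Let $s>0$.

i) Multiplication by $P$ is bijective on $W'$, and $H^{k}(K_{s}(W'))=0$ for $k>n$.

ii) We have $H^{k}(K_{s}(W''))=0$ for $k>n$.

iii) We have $H^{k}(\Omega(W''))=0$ for $k\geq n$.
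\end{lem}

\begin{proof} To prove claim i), write $W'=W(U_{2})/W(U_{1})$, where $U_{1}\subset U_{2}$ are the complements of $(B\times S)\cup Z$ and of $(B_{\R}\times S)\cup Z$. For any open set $U\subset X\setminus Z$, division by $P$ preserves the functions which are flat outside $U$. This gives the first assertion. The maps $\eta\mapsto P^{n-1-j}\eta$ then identify $K_{s}(W')$ with the complex
\begin{equation}\label{twisted}
\Bigl(\Omega^{\bullet}(W'),\ d+s\frac{dP}{P}\wedge\Bigr).
\end{equation}

Let $\mathcal L$ be the local system on $X\setminus Z$ spanned by the branches of $P^{-s}$, extended by zero to $X$. We claim that (\ref{twisted}) is isomorphic to $\Omega(W(\mathcal L_{Y}))$. Let $U\subset X\setminus Z$ be open and semialgebraic. Write $U=U^{+}\cup U^{-}$, where $U^{\pm}$ is the subset on which $\pm P$ is not a negative real number. On each of $U^{+}$, $U^{-}$ and $U^{+}\cap U^{-}$, a branch $b$ of $P^{-s}$ trivializes $\mathcal L$. All derivatives of $b^{\pm 1}$ are bounded, locally on $X$, by powers of $|P|^{-1}$. So multiplication by $b$ is an automorphism of the space of functions which are flat outside the set in question.

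The resulting isomorphisms $b\otimes g\mapsto bg$ do not depend on the branch. They commute with $\bar{\partial}$ and carry $\partial_{i}$ to $\partial_{i}+s\,\partial_{i}P/P$. We apply the exact functor $W$ to
$$0\rightarrow\mathcal L_{U^{+}\cap U^{-}}\rightarrow\mathcal L_{U^{+}}\oplus\mathcal L_{U^{-}}\rightarrow\mathcal L_{U}\rightarrow 0$$
and to the same sequence for the constant sheaf. This gives an isomorphism $W(\mathcal L_{U})\cong W(U)$ with the same properties, compatible with inclusions of open sets. Taking $U=U_{1}$ and $U=U_{2}$ and passing to the quotient proves the claim. Now Lemma \ref{runge} ii), with $G=\mathcal L$ and $r=n$, gives claim i).

To prove claim ii), we use $P$ as a coordinate. By Borel's lemma, each term of $W''$ is a space of formal power series in $P$ and $\bar{P}$. Their coefficients are arbitrary tuples of Whitney functions, taken inside $Z$, on $(B\times S)\cap Z$ which are flat on $(B_{\R}\times S)\cap Z$. In particular, $P$ is injective on $W''$, and $W''$ is separated and complete for the $P$-adic topology. As $P$ is bijective on $W'$, sequence (\ref{split}) gives the exact sequence
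\begin{equation}\label{mod-P}
0\rightarrow W(Y)\xrightarrow{\ P\ }W(Y)\rightarrow W''/PW''\rightarrow 0.
\end{equation}

For a complex $\mathcal M$ of $\C[x,\lambda]$-modules, let $\mathrm{Kos}(\mathcal M):=(\Omega^{\bullet}(\mathcal M),dP\wedge)$. By Lemmas \ref{quotient} and \ref{malgrange},
$$H^{k}(\mathrm{Kos}(W(Y)))=H^{k-1}(\mathrm{Kos}(Q))=0,\qquad k>n.$$
By (\ref{mod-P}), also $H^{k}(\mathrm{Kos}(W''/PW''))=0$ for $k>n$.

By (\ref{shift}), the spaces $P^{q}K_{s}(W'')$, $q\geq 0$, are subcomplexes of $K_{s}(W'')$. The $q$-th graded piece has terms $\Omega^{j}(W''/PW'')$, on which $\delta_{s}$ acts as $(s+q+n-1-j)\,dP\wedge$. These constants are positive for $j\leq n-1$. After rescaling its terms, each graded piece is thus $\mathrm{Kos}(W''/PW'')$. Given a cocycle of degree $k>n$ in $K_{s}(W'')$, we can therefore construct a primitive $\sum_{q}P^{q}\eta_{q}$ one term at a time. The series converges by completeness. This proves claim ii).

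Claim iii) is Lemma \ref{runge} ii) with $G=\C_{Z}$ and $r=n-1$.
\end{proof}

\begin{lem}\label{onto} For every real $s\neq 0$, the map $\delta_{s}:\Omega^{n-1}(Q)\rightarrow\Omega^{n}(Q)$ is surjective.
\end{lem}

\begin{proof} We write $\Omega^{j}$ for $\Omega^{j}(Q)$, with $\Omega^{-1}=0$. The proof has three steps.

\medskip
The {\bf first step} covers all $s$ which are not negative integers. For $s>0$, Lemma \ref{quotient}, sequence (\ref{split}) and Lemma \ref{two-parts} give
$$H^{n}(K_{s}(Q))=H^{n+1}(K_{s}(W(Y)))=0,$$
as required. For any $s\neq 0$, Lemma \ref{malgrange} gives $\Omega^{n}=\delta_{s}\Omega^{n-1}+P\Omega^{n}$. By (\ref{shift}), we deduce that $\delta_{s}$ is surjective whenever $s\neq 0$ and $\delta_{s+1}$ is surjective. This descending induction completes the first step. It also reduces the negative integers to the single value $s=-1$.

\medskip
The {\bf second step} is the identity
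\begin{equation}\label{resonant}
\Omega^{n-1}=P\Omega^{n-1}+d\Omega^{n-2}.
\end{equation}
Multiplication by $P^{n-j}$ in degree $j$ defines a morphism of complexes $\iota:K_{1}(\mathcal M)\rightarrow\Omega(\mathcal M)$. Let $C(\mathcal M)$ be its cone, with terms $\Omega^{j+1}(\mathcal M)\oplus\Omega^{j}(\mathcal M)$ and differential $(\zeta,\xi)\mapsto(-\delta_{1}\zeta,\iota\zeta+d\xi)$. The complex $C(W')$ is acyclic, because $P$ is bijective on $W'$. In the exact sequence
$$H^{n}(\Omega(W''))\rightarrow H^{n}(C(W''))\rightarrow H^{n+1}(K_{1}(W''))$$
both outer terms vanish, by Lemma \ref{two-parts}. Hence $H^{n-1}(C(Q))=H^{n}(C(W(Y)))=0$.

Now let $\eta\in\Omega^{n-1}$. As $\iota$ is the identity in degree $n$, the pair $(-d\eta,\eta)$ is a cocycle of degree $n-1$ in $C(Q)$. It is therefore a coboundary, and its second component has the form $\eta=P\zeta+d\xi$. This proves (\ref{resonant}).

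\medskip
The {\bf third step} treats $s=-1$. Lemma \ref{malgrange} and (\ref{resonant}) give $\Omega^{n}=P\Omega^{n}+dP\wedge d\Omega^{n-2}$. Using this twice, we obtain
\begin{equation}\label{three}
\Omega^{n}=P^{2}\Omega^{n}+P\,dP\wedge d\Omega^{n-2}+dP\wedge d\Omega^{n-2}.
\end{equation}
Moreover $\Omega^{n}=d\Omega^{n-1}$, by integration in $x_{1}$. For $\eta\in\Omega^{n-1}$ and $\xi\in\Omega^{n-2}$ we have
\begin{align*}
&\delta_{-1}(P\eta)=P^{2}d\eta,\\
&\delta_{-1}(dP\wedge\xi)=-P\,dP\wedge d\xi,\\
&\delta_{-1}(d\xi)=-dP\wedge d\xi .
\end{align*}
So each summand in (\ref{three}) lies in the image of $\delta_{-1}$.
\end{proof}

\begin{thm}\label{model} Let $N$ be as in Lemma \ref{holo}, and let $I\subset\R^{n}$ and $S\subset\R^{m}$ be closed balls. Every real smooth function $g$ on $I\times S$ can be written in the form (\ref{solve}), with $v$ and $c_{\nu}$ real and smooth.
\end{thm}

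\begin{proof} Choose $B$ as in Lemma \ref{holo} and extend $g$ to $B_{\R}\times S$. By Lemma \ref{onto} with $s=\beta$ and by (\ref{shift}), we have $g\in L_{P}(\mathcal C^{n})+\mathcal A$. We apply Lemma \ref{holo} to the summand in $\mathcal A$ and take real parts.
\end{proof}

\section{Versal deformations of germs}\label{germs}

We now pass from $P$ to an arbitrary family. In the next lemma the neighbourhood $V$ does not depend on $g$, which will be needed in Section \ref{closed}.

\begin{lem}\label{uniform} Let $F(x,u)$ be smooth near $0\in\R^{n}\times\R^{l}$, and suppose that $f:=F(\cdot,0)$ has finite Milnor number. There are a neighbourhood $V\times U$ of $0$ and finitely many smooth functions $e_{i}(x,u)$ such that, for every smooth $g$ on $\R^{n}\times\R^{l}$, equation (\ref{hom}) has a smooth solution $(v,c_{i})$ on $V\times U$.
\end{lem}

\begin{proof} Let $\mu:=\mu(f)$ and $a:=\mu+2$. The germ $f$ is $(\mu+1)$-determined for right equivalence \cite[Section 6]{AGV}. So it is right equivalent to the germ at $0$ of $P(\cdot,\lambda^{0})$, where $\lambda^{0}$ consists of the Taylor coefficients of $f$ of degree less than $a$. The monomials of degree less than $a$ span the local algebra of this germ. By the versality theorem for functions \cite[Section 8]{AGV},
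\begin{equation}\label{to-model}
F(x,u)=P(\phi(x,u),\lambda(u))
\end{equation}
near $0$, where $\phi$ is a family of local diffeomorphisms, $\phi(0,0)=0$ and $\lambda(0)=\lambda^{0}$.

Let $J:=|\det\partial_{x}\phi|$, and let $I$ be a small closed ball centred at $0$, on which $\phi(\cdot,u)^{-1}$ is defined for $u$ near $0$. We adjoin $u$ to the parameters of $P$ and apply Theorem \ref{model} to $(g/J)\circ\phi^{-1}$, with $S$ a small ball centred at $(\lambda^{0},0)$. We then substitute $\lambda=\lambda(u)$. By Lemma \ref{change}, this solves (\ref{hom}) on a neighbourhood independent of $g$, where the $e_{i}$ are the functions $J\phi^{\nu}$, $|\nu|<N$.
\end{proof}

\begin{thm}\label{prep} Let $F\in\mathcal E_{n+l}$, and suppose that $f:=F(\cdot,0)$ has finite Milnor number.

i) The Taylor map $T(f)\rightarrow\hat{T}(f)$ is an isomorphism of finite dimensional vector spaces.

ii) Germs $e_{1},\dots,e_{k}\in\mathcal E_{n+l}$ generate the $\mathcal E_{l}$-module $T(F)$ if and only if the Taylor series of $e_{1}(\cdot,0),\dots,e_{k}(\cdot,0)$ span $\hat{T}(f)$.
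\end{thm}

\begin{proof} By Lemma \ref{uniform}, $T(F)$ is finitely generated over $\mathcal E_{l}$. The case $l=0$ shows that $T(f)$ has finite dimension.

To prove claim i) it suffices, by Borel's lemma, to show that every germ which is flat at $0$ lies in the image of $L_{f}$. By (\ref{to-model}) and Lemma \ref{change}, we may assume that $f=P(\cdot,\lambda^{0})$. Let $I$ be a closed ball centred at $0$. By Theorem \ref{model}, the image of $L_{f}:C^{\infty}(I)^{n}\rightarrow C^{\infty}(I)$ has finite codimension. By the open mapping theorem it is closed, and then so is every subspace which contains it.

One such subspace consists of the functions whose germ at $0$ lies in $L_{f}(\mathcal E_{n}^{n})$. It contains the functions which vanish near $0$. Hence it contains their closure, which is the space of functions flat at $0$. This proves claim i).

By Hadamard's lemma, $T(F)/\mathfrak m_{l}T(F)=T(f)$. Claim ii) follows from claim i) and Nakayama's lemma.
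\end{proof}

If $f(0)\neq 0$, then $f(dx)^{\alpha}$ is, up to sign, a power of a non-vanishing volume form, and all its deformations are trivial. The next theorem covers all other germs.

\begin{thm}\label{local} Let $n\geq 1$, $\alpha\in\R\setminus\{0\}$, and let $f\in\mathcal E_{n}$ with $f(0)=0$.

i) A deformation $F(x,\lambda)(dx)^{\alpha}$ of $f(dx)^{\alpha}$ is versal if and only if the Taylor series of the germs $\partial F/\partial\lambda_{i}(\cdot,0)$ span $\hat{T}(f)$.

ii) The germ $f(dx)^{\alpha}$ has a versal deformation if and only if $\mu(f)<\infty$. In this case, for any polynomials $e_{1},\dots,e_{k}$ which represent a basis of $\hat{T}(f)$, the deformation
$$(f+\lambda_{1}e_{1}+\dots+\lambda_{k}e_{k})(dx)^{\alpha}$$
is versal and has the least possible number of parameters.
\end{thm}

\begin{proof} We first note that $\dim\hat{T}(f)<\infty$ if and only if $\mu(f)<\infty$. One implication is contained in Theorem \ref{prep}. For the other, the image of $L_{f}$ lies in the ideal $(f,\partial_{1}f,\dots,\partial_{n}f)$ of $\R[[x]]$, which therefore has finite codimension. As $f(0)=0$, a power of $f$ lies in $(\partial_{1}f,\dots,\partial_{n}f)$, and so $\mu(f)<\infty$. Thus claim ii) follows from claim i).

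Suppose that $F$ is versal. We apply (\ref{induced}) to $G=f+ug$, with $g\in\mathcal E_{n}$ arbitrary, and differentiate at $u=0$. We obtain
$$g=L_{f}\bigl(\partial_{u}\phi(\cdot,0)\bigr)+\sum_{i}\psi_{i}'(0)\frac{\partial F}{\partial\lambda_{i}}(\cdot,0).$$
So the condition in claim i) is necessary.

Conversely, suppose that the condition holds. Then $\mu(f)<\infty$. We use Martinet's reduction argument (see \cite[Section 8]{AGV}). Let $G(x,u)$ be a deformation with $u\in\R^{l}$, and put
$$H(x,\lambda,u):=F(x,\lambda)+G(x,u)-f(x).$$
Let $H_{j}$ be the restriction of $H$ to $u_{j+1}=\dots=u_{l}=0$, so that $H_{0}=F$ and $H_{l}=H$. By Theorem \ref{prep} ii), the germs $\partial H_{j}/\partial\lambda_{i}$ generate $T(H_{j})$. Hence for $j\geq 1$ there are smooth germs $v(x,\lambda,u)$ and $c_{i}(\lambda,u)$ such that
$$\frac{\partial H_{j}}{\partial u_{j}}+\sum_{i}c_{i}\frac{\partial H_{j}}{\partial\lambda_{i}}+L_{H_{j}}v=0.$$

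The vector field $\partial/\partial u_{j}+\sum_{i}c_{i}\,\partial/\partial\lambda_{i}+v$ on the total space projects to the parameter space. By the last equation, its flow preserves the family of forms $H_{j}(dx)^{\alpha}$. Following the flow for time $-u_{j}$ gives a retraction onto $\{u_{j}=0\}$, which shows that $H_{j}$ is induced from $H_{j-1}$. Therefore $H$ is induced from $F$. So is its restriction to $\lambda=0$, which is $G$.
\end{proof}

For quasi-homogeneous germs the space $\hat{T}(f)$ is well known (see \cite{Ar, La85, Va}, and \cite{Mo} for Poisson structures). We repeat the short computation in order to state the resulting normal forms for families.

\begin{cor}\label{qh} Let $n\geq 2$. Let $f$ be a quasi-homogeneous polynomial of degree $1$, with positive weights $w_{1},\dots,w_{n}$ and finite Milnor number $\mu$. Let $m_{1},\dots,m_{\mu}$ be a monomial basis of its local algebra, and put
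$$k_{j}:=-\beta-\deg m_{j}-\sum_{i}w_{i},\qquad\mathcal R:=\{j\ :\ k_{j}\in\mathbb{Z}_{\geq 0}\}.$$
Then, for every positive germ $e\in\mathcal E_{n}$, the deformation
$$\Bigl(ef+e^{1-\beta}\sum_{j=1}^{\mu}\lambda_{j}m_{j}+e^{1-\beta}\sum_{j\in\mathcal R}\lambda_{j}'f^{k_{j}+1}m_{j}\Bigr)(dx)^{\alpha}$$
of $ef(dx)^{\alpha}$ is versal and has the least possible number of parameters.
\end{cor}

\begin{proof} By Lemma \ref{change}, multiplication by $e^{1-\beta}$ is an isomorphism $\hat{T}(f)\rightarrow\hat{T}(ef)$. So it suffices to find a basis of $\hat{T}(f)$. Let $\theta:=\sum_{i}w_{i}x_{i}\partial_{i}$. Every formal vector field is the sum of a divergence free field and a multiple of $\theta$. The quotient of $\R[[x]]$ by the image under $L_{f}$ of the divergence free fields is the formal Brieskorn module. It is free over $\R[[f]]$, with basis $m_{1},\dots,m_{\mu}$ \cite{Br, Se}. For quasi-homogeneous $g$,
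$$L_{f}(g\theta)=\alpha\Bigl(\beta+\deg g+\sum_{i}w_{i}\Bigr)fg.$$
Taking $g=f^{k}m_{j}$, we see that the $m_{j}$, together with the $f^{k_{j}+1}m_{j}$ for $j\in\mathcal R$, form a basis of $\hat{T}(f)$. We conclude by Theorem \ref{local}.
\end{proof}

\begin{rem}{\rm For $n=2$ and $\alpha=-1$, Corollary \ref{qh} applies to all the simple singularities of Poisson structures in \cite{Ar}. For instance, the families
\begin{align*}
&(y^{2}+x^{3}+\lambda_{1}+\lambda_{2}x)\,\partial_{x}\wedge\partial_{y},\\
&\bigl((y^{2}\pm x^{4})(1+\lambda_{4}x)+\lambda_{1}+\lambda_{2}x+\lambda_{3}x^{2}\bigr)\,\partial_{x}\wedge\partial_{y}
\end{align*}
are versal in the smooth category.}
\end{rem}

\section{Versal deformations on closed manifolds}\label{closed}

Let $M$ be a closed oriented manifold of dimension $n$, and let $\sigma$ be a smooth form of degree $\alpha$ on $M$. A deformation $\Sigma$ of $\sigma$ is a germ along $M\times\{0\}$ of a smooth family of such forms which equals $\sigma$ at the parameter $0$. Versality is defined as in Definition \ref{def-versal}, with $\phi(\cdot,u)$ a diffeomorphism of $M$. Let $T(\sigma)$ be the space of forms of degree $\alpha$ on $M$ modulo the Lie derivatives of $\sigma$. For a deformation with $l$ parameters we define the $\mathcal E_{l}$-module $T(\Sigma)$ in the same way, using germs of families.

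Away from the singular zeros of $\sigma$ we shall need solutions with compact support.

\begin{lem}\label{cube} Let $D:=(-1,1)^{n}$, and let $F$ be one of the functions $1$, $-1$, $x_{1}$. There are $b_{1},b_{2},b_{3}\in C^{\infty}_{c}(D)$ with the following property. Every smooth $g(x,u)$ which vanishes for $x$ outside a compact subset of $D$ can be written as $L_{F}v+\sum_{i}c_{i}(u)b_{i}$, where $v$ and $c_{i}$ are smooth and $v$ vanishes for $x$ outside a compact subset of $D$.
\end{lem}

\begin{proof} We use the Poincar\'e lemma with supports and parameters: a smooth function with support in a closed box and with integral zero is the divergence of a smooth field with support in the same box. This settles the case $F=\pm 1$, with $b_{1}$ any function of integral $1$.

Let $F=x_{1}$ and $x':=(x_{2},\dots,x_{n})$. Then
$$\beta L_{F}v=(x_{1}\partial_{1}+\beta)v_{1}+x_{1}\sum_{i\geq 2}\partial_{i}v_{i}.$$
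Consider the Taylor series $\sum_{k}g_{k}(x',u)x_{1}^{k}$ of $g$. A term with $k\neq-\beta$ equals $\beta L_{F}v$ for $v=(k+\beta)^{-1}g_{k}x_{1}^{k}\partial_{1}$. If $k=-\beta$, then $k\geq 1$. In this case we fix a compactly supported function $b(x')$ of integral $1$ and write $g_{k}=c(u)b+\dv v'$, with $v'$ a compactly supported field in the variables $x'$. (For $n=1$ we take $b=1$ and $v'=0$.) Then
$$g_{k}x_{1}^{k}=\beta L_{F}(x_{1}^{k-1}v')+c(u)\,x_{1}^{k}b.$$
By Borel's lemma and a cut-off in $x_{1}$ we may thus assume, at the cost of one function $b_{1}$, that $g$ is flat on $\{x_{1}=0\}$.

For $x_{1}\neq 0$ we have $\beta L_{F}v=x_{1}|x_{1}|^{-\beta}\dv(|x_{1}|^{\beta}v)$. The function $x_{1}^{-1}|x_{1}|^{\beta}g$ is a sum of two smooth functions, supported in boxes contained in $D\cap\{x_{1}\geq 0\}$ and in $D\cap\{x_{1}\leq 0\}$. From each of them we subtract a multiple of a fixed function supported in the corresponding open half of $D$, so as to make its integral zero. It then becomes the divergence of a field $w$ supported in the closed half. As $w$ is flat on $\{x_{1}=0\}$, the field $|x_{1}|^{-\beta}w$ is smooth. This uses two more functions $b_{2}$, $b_{3}$ and proves the lemma.
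\end{proof}

\begin{thm}\label{global} Let $\sigma$ be a smooth form of degree $\alpha\neq 0$ on a closed oriented manifold $M$.

i) The form $\sigma$ has a versal deformation if and only if its local coefficient has finite Milnor number at every zero. This is also equivalent to $\dim T(\sigma)<\infty$.

ii) A deformation $\Sigma$ of $\sigma$ is versal if and only if the forms $\partial\Sigma/\partial\lambda_{i}|_{\lambda=0}$ span $T(\sigma)$.
\end{thm}

\begin{proof} Suppose that the Milnor numbers are finite, and let $\Sigma$ be any deformation with $l$ parameters. We claim that $T(\Sigma)$ is finitely generated over $\mathcal E_{l}$.

The singular zeros of $\sigma$ are isolated and form a closed set, so there are finitely many of them. Around them we choose disjoint neighbourhoods $V$ as in Lemma \ref{uniform}, and functions $\chi\in C_{c}^{\infty}(V)$ equal to $1$ on smaller open neighbourhoods $V'$. Given a family $g$, we solve (\ref{hom}) on each $V$ and subtract $L_{F}(\chi v)+\sum_{i}c_{i}\chi e_{i}$ from $g$. Modulo finitely many fixed generators, we may thus assume that $g$ is supported in the compact set $M':=M\setminus\bigcup V'$, which does not depend on $g$.

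Near each point of $M'$ there are coordinates, depending on the parameters, in which the coefficient of $\Sigma$ is a positive multiple of $1$, $-1$ or $x_{1}$ on the cube $D$. We fix a finite cover of $M'$ by such cubes and a subordinate partition of unity. By Lemmas \ref{change} and \ref{cube}, each cube contributes at most three further generators. This proves the claim.

In particular, $T(\sigma)=T(\Sigma)/\mathfrak m_{l}T(\Sigma)$ has finite dimension. Conversely, $T(\sigma)$ maps onto the space $\hat{T}(f)$ of any local coefficient $f$. If $T(\sigma)$ has finite dimension, then the Milnor numbers at the zeros are finite, as in the proof of Theorem \ref{local}.

Claim ii) now follows by the argument for Theorem \ref{local} i). Necessity is obtained by differentiation. For sufficiency, the finite generation just proved and Nakayama's lemma replace Theorem \ref{prep} ii), and the flows exist near $M\times\{0\}$ because $M$ is compact. Finally, claim ii) shows that a versal deformation exists exactly when $\dim T(\sigma)<\infty$. This completes the proof of claim i).
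\end{proof}

\begin{rem}{\rm i) On a surface every bivector field $\pi$ is a Poisson structure, and $T(\pi)$ is the Poisson cohomology group $H^{2}_{\pi}(M)$. Suppose that the zeros of $\pi$ have finite Milnor numbers, and let $\pi_{1},\dots,\pi_{k}$ represent a basis of this group. By Theorem \ref{global}, every smooth deformation of $\pi$ is isotopic to
$$\pi+\psi_{1}(u)\pi_{1}+\dots+\psi_{k}(u)\pi_{k},$$
where both the isotopy and the functions $\psi_{i}$ depend smoothly on $u$. The structures classified in \cite{Ra} are those for which all these Milnor numbers are zero.

ii) One cannot replace `versal' by `universal' in Theorem \ref{local}. Already for $n=1$ and $\alpha=-1$, an example in \cite{KR} shows that in the smooth category the map $\psi$ in (\ref{induced}) need not be unique, even when the number of parameters is minimal.}
\end{rem}

\end{document}
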